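# When is an &-effectus a †-effectus?

Claude

*Autonomous unpublished manuscript*

## Introduction

**1 I.** Can pure processes always be reversed in a consistent way? Westerbaan's thesis [W] studies this question for &-effectuses, categories modelled on that of von Neumann algebras. Its main theorem [W, 215 III] states that an &-effectus is a †-effectus if and only if

- (D1) every predicate $p$ equals $q\&q$ for exactly one predicate $q$;
- (D2) $\mathrm{asrt}_{p\&q}^2=\mathrm{asrt}_p\circ\mathrm{asrt}_q^2\circ\mathrm{asrt}_p$ for all $p,q$;
- (D3) quotients for sharp predicates are sharp maps.

We ask how much of this list is needed. Call a dagger on the pure maps *compatible* if it fixes every $\mathrm{asrt}_p$ and each $f^\dagger$ is ⋄-adjoint to $f$.

**II. Theorem.** *In every &-effectus the following hold.*

1. *Condition (D3) is automatic, and (D2) is equivalent to the equation of predicates*
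$$(p\&q)\&(p\&q)=p\&((q\&q)\&p).\tag{F}$$
2. *A compatible dagger exists if and only if (F) holds. It is then unique.*
3. *The effectus is a †-effectus if and only if (D1) and (F) hold.*

Neither of the two remaining conditions implies the other (10 III, IV). For the effectuses of probabilistic theories, however, much more is true.

**III. Definition.** An effectus is *real* if its scalars are $[0,1]$. The predicates on $X$ then form the unit interval of an ordered vector space $V_X$ with order unit [GP]. The effectus is *Archimedean* if every $V_X$ is, as happens when the states are order separating. An Archimedean real &-effectus

- is *complete* if every $V_X$ is complete in the order unit norm;
- is *spectral* if each $a\in V_X$ can be written as $\lambda(p-q)$, with $\lambda\ge0$ and predicates $p\le e$, $q\le e^\perp$ for some sharp $e$;
- has *enough sharp predicates* if each predicate of norm 1 is a norm limit of predicates that dominate a non-zero sharp predicate;
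- is *Jordan* if the completion of each $V_X$ is a JB-algebra for its given order and unit, $V_X$ is a subalgebra, and $p\&q=U_{\sqrt p}\,q$.

**IV. Theorem.** *Let $C$ be an Archimedean real &-effectus.*

1. *If $C$ is spectral, then it is Jordan and has a compatible dagger.*
2. *$C$ is a †-effectus if and only if it is spectral and every predicate is of the form $q\&q$.*
3. *If $C$ is complete, it is a †-effectus if and only if it has enough sharp predicates.*

**V. Corollary.** *A real &-effectus is a †-effectus, with no further axiom, in each of these cases.*

1. *Every $V_X$ is Archimedean and finite-dimensional.*
2. *The states of each $X$ form a norm closed subset of $V_X^*$, and $V_X$ is the ordered space of all bounded affine functions on them.*

*In both cases every $V_X$ is a JBW-algebra.*

Von Neumann algebras fall under the second case, so there (D1)–(D3) all follow from the &-effectus axioms. Completeness alone does not suffice (10 V).

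**VI. Corollary.** *An Archimedean real †-effectus is Jordan, and its predicates form sequential effect algebras. If it has separating predicates, it has a faithful functor to the opposite of the category of JBW-algebras with normal positive contractions.*

For Archimedean effectuses this answers the questions about †-effectuses in [W, 225 VIII and 229 III].

**VII. Earlier work.** Van de Wetering [vdW1] obtains Euclidean Jordan algebras in finite dimension, assuming a dagger on the pure maps. Without the dagger, [W, 229 III] records only that finite-dimensional state spaces are spectral. Westerbaan and van de Wetering [WW] reach JB-algebras in infinite dimension, but assume directed completeness and the axioms of a sequential effect algebra.

The criteria of Alfsen and Shultz [AS], and of Jenčová and Pulmannová [JP], add a symmetry condition to spectrality. Here the symmetry is derived. Building the Jordan product from infinitesimal order automorphisms is an idea from [AS], also used in [WW]. The necessity half of IV rests on the theorem of Roelands and Tiersma [RT].

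## Pure maps in an &-effectus

**2 I. Definitions.** We use the notation of [W]. An effectus is a category with finite coproducts, a partial addition of parallel maps and an object $1$, such that the *predicates* $X\to1$ form an effect algebra; see [W, 180 VII]. A map $f$ is *total* if $1\circ f=1$.

A *quotient* for $p^\perp$ is a universal map $\xi$ out of $X$ with $1\circ\xi\le p$. A *comprehension* for $p$ is a universal map $\pi$ into $X$ with $p\circ\pi=1\circ\pi$. Maps of the form $\pi\circ\xi$ are *pure*.

The *image* $\operatorname{im}f$ is the least $p$ with $p\circ f=1\circ f$. Images are called *sharp*, and a map is sharp if precomposing with it preserves sharp predicates. We write $\lceil p\rceil$ for the least sharp predicate above $p$ and $\lfloor p\rfloor$ for the greatest one below it.

Put $f^\diamond(s)=\lceil s\circ f\rceil$ and $f_\diamond(s)=\operatorname{im}(f\circ\pi_s)$ for sharp $s$. Maps $f,g$ are *⋄-adjoint* if $f^\diamond=g_\diamond$, or equivalently if
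$$t\circ f\le s^\perp\iff s\circ g\le t^\perp\qquad(s,t\text{ sharp}).$$
A pure map $g\circ g$ with $g$ ⋄-self-adjoint is *⋄-positive*.

An *&-effectus* has quotients, comprehensions and images; its sharp predicates are closed under $\perp$; every $\xi\circ\pi$ is pure; and each $p$ has a unique ⋄-positive map $\mathrm{asrt}_p$ with $1\circ\mathrm{asrt}_p=p$. We call these *assert maps*, and put $p\&q=q\circ\mathrm{asrt}_p$.

A *†-effectus* is an &-effectus with a compatible dagger such that all assert maps have the form $f^\dagger\circ f$, and each map of that form has a unique square root of that form.

**II. Known facts.** We use the following from [W, 197–212].

- Quotients are epic, and comprehensions are monic and total. Pure maps compose. A pure map with image $1$ is a quotient.
- The sharp predicates form an orthomodular lattice and a sub-effect algebra, and only $0$ lies below both $s$ and $s^\perp$. A predicate $[s,t]$ on a coproduct is sharp exactly when $s$ and $t$ are.
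- For sharp $s$ there are a comprehension $\pi_s$ and a quotient $\zeta_s$ with $\zeta_s\circ\pi_s=\mathrm{id}$ and $\pi_s\circ\zeta_s=\mathrm{asrt}_s$. Moreover $\operatorname{im}f\le s$ iff $\mathrm{asrt}_s\circ f=f$, and $1\circ f\le s$ iff $f\circ\mathrm{asrt}_s=f$.
- Assert maps are ⋄-self-adjoint, and $\mathrm{asrt}_p^2=\mathrm{asrt}_{p\&p}$. An isomorphism is ⋄-adjoint to its inverse. ⋄-adjoints compose in reverse order, and $\operatorname{im}f=\lceil1\circ g\rceil$ for ⋄-adjoint $f,g$. Also $\lceil p\circ f\rceil=f^\diamond\lceil p\rceil$.
- A pure $f$ with $p=1\circ f$ has the form
$$f=\pi_{\operatorname{im}f}\circ\alpha\circ\zeta_{\lceil p\rceil}\circ\mathrm{asrt}_p,\qquad\alpha\text{ an isomorphism}.\tag{1}$$

**3 I. Lemma.** *The map $\zeta_s$ is sharp and ⋄-adjoint to $\pi_s$.*

*Proof.* (This adapts [W, 216 XIV], where a dagger is assumed.) Let $t$ be sharp and put $u=\operatorname{im}(\pi_s\circ\pi_t)\le s$. From $t\circ\zeta_s\circ\pi_s\circ\pi_t=1$ we get $u\le t\circ\zeta_s$. From $u\circ\pi_s\circ\pi_t=1$ we get $u\circ\pi_s\ge t$, so $u=u\circ\pi_s\circ\zeta_s\ge t\circ\zeta_s$. Thus $t\circ\zeta_s=u=(\pi_s)_\diamond(t)$. □

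**II. Lemma.** *If $g$ is ⋄-self-adjoint and $g\circ g$ is pure, then $g$ is pure.*

*Proof.* Let $s=\operatorname{im}g=\lceil1\circ g\rceil$ and $h=\zeta_s\circ g\circ\pi_s$, so that $g=\pi_s\circ h\circ\zeta_s$. If $p\circ h=0$, then $p\circ\zeta_s\circ g=0$. So $p\circ\zeta_s$ lies below both $s^\perp$ and $s$, and $p=0$. Hence the pure map $h\circ h=\zeta_s\circ g\circ g\circ\pi_s$ has image $1$ and is a quotient. In particular $h$ is epic.

If $1\circ k\le1\circ h$, then $k\circ h=k'\circ h\circ h$ for some $k'$, whence $k=k'\circ h$. So $h$ is a quotient and $g$ is pure. □

The next statement is the key to everything that follows. Its proof is the familiar off-diagonal matrix trick of operator theory.

**III. Proposition.** *If $f\colon X\to Y$ and $k\colon Y\to X$ are pure and ⋄-adjoint, then $k\circ f$ is an assert map. So is $k\circ\mathrm{asrt}_q\circ f$ for every predicate $q$ on $Y$.*

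*Proof.* A sum of quotients is a quotient, because maps out of a coproduct are pairs. A sum of comprehensions is a comprehension, because maps into a coproduct are pairs $(k_1,k_2)$ with $1\circ k_1$ and $1\circ k_2$ summable [W, 181 VII]. So sums of pure maps are pure. It follows that $\mathrm{asrt}_a+\mathrm{asrt}_b$ is ⋄-positive, and hence equals $\mathrm{asrt}_{[a,b]}$.

Let $h=[\kappa_2\circ f,\kappa_1\circ k]$ on $X+Y$. Since $[s,t]\circ h=[t\circ f,s\circ k]$, the map $h$ is ⋄-self-adjoint. Its square $(k\circ f)+(f\circ k)$ is pure, so it equals $\mathrm{asrt}_a+\mathrm{asrt}_b$ for some $a,b$. Thus $k\circ f=\mathrm{asrt}_a$.

For the second claim write $\mathrm{asrt}_q=g\circ g$ with $g$ pure and ⋄-self-adjoint, by II. Apply the first claim to $g\circ f$ and $k\circ g$. □

**4 I. Proof of 1 II.** Condition (D3) is 3 I. By 3 III both sides of (D2) are assert maps, so they agree exactly when their composites with $1$ agree. This is (F), which proves part 1. Part 3 follows from part 1 and [W, 215 III].

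For part 2, take $f$ as in (1) and define, following [W, 217 II],
$$f^\dagger=\mathrm{asrt}_p\circ\pi_{\lceil p\rceil}\circ\alpha^{-1}\circ\zeta_{\operatorname{im}f}.\tag{2}$$
By 3 I this is ⋄-adjoint to $f$, and $f^\dagger\circ f=\mathrm{asrt}_p^2$. These two properties determine $f^\dagger$. Indeed, a map $k$ that is ⋄-adjoint to $f$ satisfies $k=k\circ\pi_{\operatorname{im}f}\circ\zeta_{\operatorname{im}f}$, and $k\circ f$ determines $k\circ\pi_{\operatorname{im}f}$ because quotients are epic. In particular $\mathrm{asrt}_p^\dagger=\mathrm{asrt}_p$, $\pi_s^\dagger=\zeta_s$, $\zeta_s^\dagger=\pi_s$ and $\alpha^\dagger=\alpha^{-1}$.

**II. Sufficiency.** Assume (F), hence (D2). Consider the following property of a pair $(f,k)$:
$$k\circ\mathrm{asrt}_q^2\circ f=\mathrm{asrt}_{q\circ f}^2\qquad\text{for all }q.\tag{3}$$
It is preserved by composition. For $(\mathrm{asrt}_p,\mathrm{asrt}_p)$ it is (D2). For $(\alpha,\alpha^{-1})$ and $(\zeta_s,\pi_s)$, 3 III gives $k\circ\mathrm{asrt}_q\circ f=\mathrm{asrt}_{q\circ f}$, and we may square since $f\circ k=\mathrm{id}$. Finally, (D2) and the preceding case give
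$$\pi_s\circ\zeta_s\circ\mathrm{asrt}_q^2\circ\pi_s\circ\zeta_s=\mathrm{asrt}^2_{q\circ\pi_s\circ\zeta_s}=\pi_s\circ\mathrm{asrt}^2_{q\circ\pi_s}\circ\zeta_s,$$
which yields (3) for $(\pi_s,\zeta_s)$.

So (3) holds for every pair $(f,f^\dagger)$. For composable pure maps we obtain $f^\dagger\circ g^\dagger\circ g\circ f=\mathrm{asrt}^2_{1\circ g\circ f}$, and therefore $(g\circ f)^\dagger=f^\dagger\circ g^\dagger$. The equation $f^{\dagger\dagger}=f$ now follows from the four kinds of factors in (1).

**III. Necessity and uniqueness.** Let $\ddagger$ be a compatible dagger. For an isomorphism $\alpha$, the map $\alpha^\ddagger\circ\alpha$ is a total assert map, hence the identity. From $\pi_s^\ddagger\circ\zeta_s^\ddagger=\mathrm{id}$ we see that $\zeta_s^\ddagger$ is total. So $\zeta_s^\ddagger\circ\zeta_s=\mathrm{asrt}_s$ by 3 III, giving $\zeta_s^\ddagger=\pi_s$ and $\pi_s^\ddagger=\zeta_s$.

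Thus $\ddagger$ is given by (2). For $f=\mathrm{asrt}_q\circ\mathrm{asrt}_p$, the equation $f^\ddagger\circ f=\mathrm{asrt}^2_{1\circ f}$ is (D2). □

## Real effectuses

**5 I. Setting.** Throughout 5–9, $C$ is an Archimedean real &-effectus. Fix $X$ with $V=V_X\ne0$. Let $J$ be the completion of $V$ and $\Omega$ the set of order units of $V$. A map $f$ induces the positive linear map $f^*(p)=p\circ f$, and we write $A_p=\mathrm{asrt}_p^*$.

For sharp $s$, let $V_s$ be the span of the predicates below $s$; this is the range of $A_s$. For $x\ge0$ we have $A_sx=0$ iff $x\in V_{s^\perp}$, and $\lceil x\rceil$ denotes the least $s$ with $x\in V_s$. We say that $x$ *commutes* with $s$ if $x\in V_s+V_{s^\perp}$.

The map $\zeta_s^*$ identifies the space of the domain of $\pi_s$ with $V_s$, and preserves sharpness by 3 I. For pure $g$, the universal properties show that $g^*$ is an order isomorphism from $V_{\operatorname{im}g}$ onto the order ideal generated by $1\circ g$.

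For standard facts on JB-algebras see [HS, AS]. We write $U_a=2L_a^2-L_{a^2}$, where $L_a$ is multiplication by $a$.

**II. Lemma.** *Let $\mathrm{asrt}_p=g\circ g$ with $g$ ⋄-self-adjoint, and let the sharp predicate $e$ commute with $r=1\circ g$. Then $e$ commutes with $p$, and $A_pA_e=A_eA_p=A_{e\&p}$.*

*Proof.* Put $G=g^*$. As $g$ is pure and $A_er\le r$, there is a predicate $x$ with $Gx=A_er$. Then $Gx^\perp\le e^\perp$, so self-adjointness gives $g^\diamond(e)\le\lceil x^\perp\rceil^\perp\le x$. Hence $A_pe=G^2e\le Gx\le e$. Likewise $A_pe^\perp\le e^\perp$.

By 2 II, both $A_pA_e$ and $A_eA_p$ equal $A_eA_pA_e$. By 3 III this is $A_{e\&p}$. □

Two special cases will be useful. Since $p=Gr\le r$, any sharp $e\le p$ commutes with $r$. And taking $g=\mathrm{asrt}_{\lambda}$ for a constant predicate $\lambda$, every $e$ commutes with $r$. Thus
$$e\le p\implies A_eA_p=A_e,\qquad\qquad A_{\lambda^2}\,e=\lambda^2e.\tag{4}$$

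Call order automorphisms $G,H$ of $V$ *adjoint* if there is a bijection $s\mapsto t$ of the sharp predicates with $GV_s=V_t$ and $HV_{t^\perp}=V_{s^\perp}$. Adjoint pairs can be inverted, and composed in reverse order.

**III. Lemma.** *Let $g$ be pure and ⋄-self-adjoint with $1\circ g\ge m>0$. Then $G=g^*$ is an order automorphism adjoint to itself, and $\|G^2s-s\|\le2(1-m)$ for all sharp $s$.*

*Proof.* By 5 I, $G$ is an order automorphism. Put $u(t)=g^\diamond(t^\perp)^\perp$. For $x\ge0$, self-adjointness says that $Gx\in V_t$ iff $\lceil x\rceil\le u(t)$. So $GV_{u(t)}=V_t$ and $g^\diamond(u(t))=t$. Hence $u$ is injective, and therefore so is $g^\diamond$. Thus $u$ and $g^\diamond$ are inverse bijections. With $t=g^\diamond(s)$ we get $GV_s=V_t$ and $GV_{t^\perp}=V_{s^\perp}$.

Now $G1\le1$ and $G^{-1}1\le1/m$. Hence $mt\le Gs\le t$ and $ms^\perp\le Gt^\perp\le s^\perp$. As $Gt=G1-Gt^\perp$, both $\|Gs-t\|$ and $\|Gt-s\|$ are at most $1-m$. The estimate follows. □

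**IV. Scaling.** In both situations below we will check that $A_\lambda=\lambda\,\mathrm{id}$ for constant predicates. Then $A_{\lambda p}=A_{\sqrt\lambda}A_pA_{\sqrt\lambda}=\lambda A_p$ by 3 III, so $A$ extends homogeneously to all positive elements of $V$. The set
$$P=\{A_y;\ y\in\Omega\}$$
is closed under $(S,T)\mapsto STS$, hence under powers. Each $S\in P$ is adjoint to itself and equals $A_{S1}$.

### The Jordan product

**6 I. Proposition.** *If $C$ has enough sharp predicates, then $J$ is a JB-algebra with subalgebra $V$. Moreover $A_s=U_s$ for sharp $s$, and $A_y=U_{\sqrt y}$ for all $y\in V$ near $1$.*

The proof occupies II–IX.

**II. Sharp predicates detect the order.** For $z\in\Omega$ and $0<\lambda<\|z\|$, the hypothesis gives a non-zero sharp $e$ with $\lambda e\le z$: the approximation error is absorbed by a small multiple of the order unit $z$.

We claim that if $x,y\in\Omega$ and $x\not\le y$, then some positive multiple of a sharp predicate lies below $x$ but not below $y$.

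Put $h=\|y\|A_{y/\|y\|}$, so that $h1=y$. Choose $\mu>1$ and a non-zero sharp $e$ with $\mu e\le h^{-1}x$. By 5 III, $hV_e=V_t$ for some sharp $t$. The element $v=he$ is an order unit of $V_t$, and it is the largest element of $V_t$ below $y$.

Now apply the first observation in the domain of $\pi_t$. It gives a non-zero sharp $s\le t$ and $\lambda>\|v\|$ with $\lambda s\le\mu v\le x$. Since $\lambda s\not\le v$, we have $\lambda s\not\le y$.

**III. Maps that almost fix sharp predicates.** For a positive linear map $\varphi\colon J\to J$ we claim that
$$\|\varphi s-s\|\le\delta\ \text{ for all sharp }s\quad\implies\quad\|\varphi-\mathrm{id}\|\le13\delta.\tag{5}$$

Let $x,y\in V$ with $1\le x\le2$ and $y\ge\varphi x+2\delta$. If $\lambda s\le x$ with $s\neq0$, then $\lambda\le 2$, so $\lambda s\le\varphi x+2\delta\le y$. In particular $y\ge1$, and II gives $x\le y$. By density, $x\le\varphi x+2\delta$.

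Applying this to $3-x$ gives $\varphi x\le x+5\delta$. Every element of the unit ball of $V$ has the form $2x-3$, and (5) follows.

**IV. The operators $L_a$.** By (4) and (5), $A_{\lambda^2}=\lambda^2\,\mathrm{id}$, so 5 IV applies. If $m\le y\le1$ and $\mathrm{asrt}_y=g\circ g$, then $1\circ g\ge y\ge m$. So 5 III and (5) give $\|A_y-\mathrm{id}\|\le26(1-m)$. After scaling,
$$\|S-\mathrm{id}\|=O(\|S1-1\|)\qquad(S\in P,\ S1\to1).\tag{6}$$

Put $R(a)=A_{1+a}-\mathrm{id}$, so that $R(a)1=a$. For small $\delta=\|a\|+\|b\|$, the operator
$$A_{1+a}A_{1+b}A_{1-2a-2b}A_{1+b}A_{1+a}$$
lies in $P$ and sends $1$ to $1+O(\delta^2)$. By (6),
$$2R(a)+2R(b)+R(-2a-2b)=O(\delta^2).$$
Comparing with the same formula for the pair $(a+b,0)$ gives $R(a+b)=R(a)+R(b)+O(\delta^2)$.

As in Hyers' stability argument, $L_a=\lim_n2^nR(2^{-n}a)$ therefore exists in norm. It is bounded and linear in $a$, and
$$A_{1+a}=\mathrm{id}+L_a+O(\|a\|^2),\qquad L_a1=a,\qquad L_1=\mathrm{id}.$$
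Extend $L$ to $J$ by continuity and define $ab=L_ab$.

**V. Adjointness to first order.** Fix a sharp $s$ and put $Q=\mathrm{id}-A_s-A_{s^\perp}$. Let $G=\mathrm{id}+E$ and $H=\mathrm{id}+F$ be adjoint, with $\|E\|,\|F\|\le\delta$ small, and let $GV_s=V_t$.

The element $x=G^{-1}t\in V_s$ satisfies $\|G\|^{-1}s\le x\le\|G^{-1}\|s$. Hence both $x$ and $t$ are $s+O(\delta)$. Applying $Q$ to $t=Gx$ and to $Ht^\perp\in V_{s^\perp}$ gives
$$Qt=QEs+O(\delta^2),\qquad Qt=QFs^\perp+O(\delta^2).\tag{7}$$

Take $G=H=A_{1+\varepsilon a}$. Then $QL_as=QL_as^\perp$, so
$$QL_as=\tfrac12Qa.\tag{8}$$

Next put $S=A_{1+\varepsilon a}$ and $T=A_{1+\varepsilon b}$, and take the adjoint pair $STS^{-1}T^{-1}$ and $T^{-1}S^{-1}TS$. These equal $\mathrm{id}\pm\varepsilon^2[L_a,L_b]+O(\varepsilon^3)$. So (7) gives $Q[L_a,L_b]1=0$, that is,
$$Q(ab-ba)=0.\tag{9}$$

**VI. Commutativity.** Fix $a\in V$ and put $Kb=ab-ba$, so that $K1=0$. Let $e$ be sharp and $0\le v\in V_{e^\perp}$.

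By (4), $A_eA_{1-\varepsilon v}=A_e$ for small $\varepsilon>0$, so $A_eL_v=0$. Also $A_eA_{1+\varepsilon a}v\ge0$ for small $\varepsilon$ of either sign, and $A_ev=0$. Hence
$$A_eL_av=0,\qquad A_eKv=0.\tag{10}$$
For sharp $s$ this gives $A_{s^\perp}Ks=0$ and $A_sKs=-A_sKs^\perp=0$. Together with (9), we get $Ks=0$.

Write $\max x=\inf\{\mu;\ x\le\mu\}$. If $b$ is a predicate with $e=\lfloor b\rfloor\ne0$, then (10) gives $A_e(b+\tau Kb)=e$ for all real $\tau$. So $\max(b+\tau Kb)\ge1$. As there are enough sharp predicates, scaling, translation and continuity give
$$\max(x+\tau Kx)\ge\max x\qquad(x\in J).$$

Thus $(\mathrm{id}+\tau K)^{-1}$ is positive for small $\tau$. It fixes all sharp predicates, so it is the identity by (5). Hence $K=0$, and the product is commutative.

Equations (8) and (10) now show that
$$L_s=A_s+\tfrac12Q.\tag{11}$$
In particular $s^2=s$ and $U_s=A_s$.

**VII. Commutators are derivations.** The norm closure $\overline P$ consists of positive maps and is closed under $(S,T)\mapsto STS$. By (6), its only element fixing $1$ is the identity. It contains $e^{L_a}=\lim_nA_{1+a/n}^{\,n}$ for $a\in V$, hence for all $a\in J$.

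Let $S\in\overline P$ be near the identity. The implicit function theorem gives a small $b\in J$ with $e^{-L_b/2}Se^{-L_b/2}1=1$. Therefore $S=e^{L_b}$.

Consequently $\log(e^{\sigma L_a}e^{\tau L_b}e^{\sigma L_a})$ lies in the closed subspace $L(J)$ for small $\sigma,\tau$. Its $\sigma^2\tau$-coefficient is $-\frac16[L_a,[L_a,L_b]]$. By polarization and the Jacobi identity, every $[[L_a,L_b],L_c]$ lies in $L(J)$. Evaluating at $1$ gives
$$[[L_a,L_b],L_c]=L_{[L_a,L_b]c}.$$
That is, $[L_a,L_b]$ is a derivation.

Note also that $a^2=0$ implies $a=0$, since then $1+\tau a=e^{\tau L_a}1\ge0$ for all real $\tau$.

**VIII. The Jordan identity.** (One could now appeal to a theorem of Hentzel and Peresi [HP], but sharp predicates allow a direct argument.) Consider the derivation
$$D_{a,b,c}=[L_a,L_{bc}]+[L_b,L_{ca}]+[L_c,L_{ab}].$$
Expanding shows that
$$D_{a,b,c}\,d-D_{d,b,c}\,a=[L_a,L_d](bc)-b\,[L_a,L_d]c-c\,[L_a,L_d]b=0.$$
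So $D_{a,b,c}\,d$ is symmetric in all four variables. For fixed $a,b$, the map $B(x,y)=D_{a,b,x}\,y$ is therefore symmetric and a derivation in each argument.

Let $s$ be sharp and $\partial=B(s,\cdot\,)$. From $s^2=s$ we get $\partial y=2s(\partial y)$ for all $y$. For $w=\partial s$ we have $sw=\frac12w$, so
$$\tfrac12\partial w=\partial(sw)=w^2+\tfrac12\partial w.$$
Thus $w=0$, that is, $B(s,s)=0$. So $\partial$ commutes with $L_s$, and (11) gives $\partial=\partial Q$.

Given $c\in V$, equations (7) and (8) provide sharp predicates $t=s+O(\varepsilon)$ with $Qt=\frac12\varepsilon Qc+O(\varepsilon^2)$. Then
$$0=B(t,t)=\varepsilon\,\partial Qc+O(\varepsilon^2).$$
Hence $\partial=0$.

So every $D=D_{a,b,c}$ vanishes on all sharp predicates. By the Lie–Trotter formulas, $e^{\tau D}$ is a limit of products of operators $e^{L_x}$, hence positive. Now (5) gives $D=0$. The case $a=b=c$ is the Jordan identity.

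**IX. The norm.** Let $N$ be the closed associative subalgebra generated by $1$ and an element $a\in J$. For $b\in N$, the order automorphism $e^{L_b}$ acts on $N$ as multiplication by $\exp b$.

The group $\exp N$ contains a ball in $N$ of some radius $\delta>0$ around $1$. So with each $y$ it contains all $z\in N$ with $(1-\delta)y\le z\le(1+\delta)y$. It is thus open and closed in the convex set of order units of $N$, and equals that set. Hence products of positive elements of $N$ are positive.

By Kadison's representation theorem [K], $N$ is isomorphic as an ordered algebra to some $C(T)$. So $-1\le a\le1$ implies $0\le a^2\le1$. A complete order unit space with a unital Jordan product having this property is a JB-algebra [HS, 3.1.6].

For $y\in V$ near $1$, VII gives $A_y=e^{L_b}=U_{\exp(b/2)}$. Evaluating at $1$ shows $y=\exp b$, so $A_y=U_{\sqrt y}$. Finally $y^2=A_yy\in V$, and polarization shows that $V$ is a subalgebra. □

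### Spectrality

**7 I.** We record two consequences of 6 I. First,
$$A_y=U_{\sqrt y}\ \text{ whenever }y\in\Omega\text{ has its Jordan roots }y^{1/2^n}\text{ in }V.\tag{12}$$
Indeed, $q=y^{1/2^n}$ is near $1$ for large $n$, and $A_q^{2^n}=U_{\sqrt y}$ lies in $P$. Second, positivity of $U_{\eta s\pm s^\perp}$ gives
$$\pm Qx\le\eta A_sx+\eta^{-1}A_{s^\perp}x\qquad(x\ge0,\ \eta>0).\tag{13}$$

**II. Proposition.** *A spectral $C$ has enough sharp predicates and is Jordan.*

*Proof.* Let $p$ have norm $1$, and decompose $p-(1-\varepsilon)$ along a sharp $e$. Then $e\ne0$, and $e+A_{e^\perp}p$ is within $\varepsilon$ of $p$. So there are enough sharp predicates, and 6 I applies.

The two terms in the definition of spectrality are orthogonal in $J$. Thus $V$ contains the positive and negative parts of its elements. For $x\in V$ put $e_\lambda(x)=\lceil(x-\lambda)^+\rceil$. These projections decrease in $\lambda$ and commute with $x$, and $x$ is a norm limit of their linear combinations. If $x$ commutes with a sharp $e$, then so does $(x-\lambda)^+$, and hence so does $e_\lambda(x)$.

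Write $\mathrm{asrt}_p=g\circ g$ and $r=1\circ g$. By 5 II, $p$ commutes with every $e_\lambda(r)$. Hence so does every $e_\mu(p)$. Commutation of projections is symmetric, so $r$ commutes with every $e_\mu(p)$, and with their differences. Thus 5 II applies to all of these.

Suppose first that $p\in\Omega$. Choose such differences $e_i$ with sum $1$, and $\mu_i>0$, so that $w=\sum_i\mu_i^2A_{e_i}p$ is near $1$. Put $y=\sum_i\mu_ie_i$. By (12), $A_y=U_{\sqrt y}$. The operator $A_yA_pA_y\in P$ sends $1$ to $w$, so it equals $U_{\sqrt w}$. Therefore
$$A_p=U_{y^{-1/2}}U_{\sqrt w}U_{y^{-1/2}}=U_{\sqrt p}.$$

For general $p$, put $e=e_\varepsilon(p)$ and $p'=A_ep+e^\perp\in\Omega$. By 5 II and 3 III,
$$A_pA_e=A_{e\&p}=A_eA_{p'}A_e=U_{\sqrt p}A_e.$$
Both $A_p$ and $U_{\sqrt p}$ send $e^\perp$ to an element below $\varepsilon$. For a predicate $x$, (13) gives $\pm(x-A_ex)\le\eta+(1+\eta^{-1})e^\perp$. Hence
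$$\|A_px-U_{\sqrt p}x\|\le2\eta+2(1+\eta^{-1})\varepsilon.$$
Let $\varepsilon\to0$ and then $\eta\to0$. □

**III. Proposition.** *A complete $C$ with enough sharp predicates is spectral.*

*Proof.* Now $V=J$, so (12) gives $U_b=A_b^2$ for all $b\in\Omega$. For $a\in V$ put $e=\lceil a^+\rceil$. It suffices to show that $A_ea^-=0$.

Otherwise let $w=A_ea^-/\|A_ea^-\|$. Then $w\le e$ and $U_{a^+}w=0$. Choose a non-zero sharp $t$ with $A_tw\ge\frac12t$. By (13), $b=w+2t^\perp$ lies in $\Omega$, and $U_bt=U_wt\le w$.

By 5 III, $U_bV_t=V_{t'}$ for a non-zero sharp $t'$. So $t'$ lies below a multiple of $w$, which gives $t'\le e$ and $U_{a^+}t'=0$. The latter implies $A_{t'}a^+=0$, so $e\le t'^\perp$. This is a contradiction. □

### From the dagger to the Jordan product

**8 I. Proposition.** *If $C$ is a †-effectus, then it is Jordan and spectral.*

The proof occupies II–V. We use two results from [RT], about complete order unit spaces:

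- If the interior of the cone admits an order anti-automorphism that is homogeneous of degree $-1$, then the space is a JB-algebra with the given unit and order (their Theorem 1.1).
- An order automorphism of that interior that is homogeneous of degree $1$ is linear (a theorem of Noll and Schäfer, reproved there).

**II. Preparation.** By (4), $z=\mathrm{asrt}_{\lambda^2}$ has $z^\diamond=\mathrm{id}$. If $\mathrm{asrt}_q=g\circ g$ with $g$ ⋄-self-adjoint, then $g\circ z$ is ⋄-adjoint to $g$. So $\mathrm{asrt}_q\circ z$ is an assert map by 3 III. It equals its dagger $z\circ\mathrm{asrt}_q$, and composing with $1$ gives $q\circ z=\lambda^2q$. Thus 5 IV applies.

By (2), $\|1\circ f^\dagger\|\le\|1\circ f\|$ for pure $f$, and symmetry gives equality. Together with (D2), this yields
$$\|A_xy\|=\|A_yx\|,\qquad A_{A_xy}^2=A_xA_y^2A_x\qquad(x,y\ge0).\tag{14}$$

**III. Inversion.** For $x\in\Omega$ put $\iota(x)=A_x^{-1}1=A_x^{-2}x$. The second equation of (14) gives $A^2_{\iota(x)}=A_x^{-2}$, and hence
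$$\iota(\iota(x))=x,\qquad\iota(A_xy)=A_x^{-1}\iota(y)\qquad(x,y\in\Omega).\tag{15}$$
The first equation of (14) gives, for $x\in\Omega$ and $y\ge0$,
$$y\le\iota(x)\iff A_xy\le1\iff A_yx\le1.\tag{16}$$
So for $x,y\in\Omega$ we have $y\le\iota(x)$ iff $x\le\iota(y)$.

Thus $\iota$ is an order reversing involution, homogeneous of degree $-1$. Such a map is locally Lipschitz, so it extends with the same properties to the interior of the cone of $J$. By [RT], $J$ is a JB-algebra, and $\iota(x)=\theta(x)^{-1}$ for a unital linear order automorphism $\theta$. Such a map is a Jordan automorphism, and (15) gives $\theta^2=\mathrm{id}$.

If $x\in\Omega$ and $x\le\lambda\iota(x)$, then $A_xx/\lambda$ is a predicate. By (D1) and scaling, its square root among the predicates is $x/\sqrt\lambda$. Hence $x\le\sqrt\lambda$. By continuity, every fixed point of the extended $\iota$ lies below $1$.

If $\theta a=-a$, then $\exp(\pm a)$ are fixed points, so $a=0$. Therefore $\theta=\mathrm{id}$, and $\iota$ is the Jordan inverse. Differentiating (15) at $y=1$ gives $U_x^{-1}A_x=A_x^{-1}$, that is, $A_x^2=U_x$ for $x\in\Omega$.

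In particular $V$ is a subalgebra. By (D1), $A_y=U_{\sqrt y}$ for all $y\in\Omega$.

**IV. Squares of arbitrary predicates.** We show that $A_pp=p^2$. Let $N\cong C(T)$ be the closed subalgebra generated by $1$ and $p$, and put $y=p+\varepsilon$. Every positive linear map $\Phi\colon N\to J$ satisfies the Kadison–Choi type inequality
$$\Phi(y)-2b\,\Phi(1)+U_b\Phi(y^{-1})\ge0\qquad(b\in J).\tag{17}$$
Indeed, for fine partitions of unity $(\phi_i)$, with $\lambda_i$ a value of $y$ on the support of $\phi_i$, the left side is the limit of $\sum_i\lambda_i^{-1}U_{\lambda_i-b}\Phi(\phi_i)$.

By (16), $A_py^{-1}\le1$. Taking $\Phi=A_p$ and $b=p$ in (17) gives $A_pp+\varepsilon p\ge p^2$.

For the reverse inequality, choose a character $\chi$ of $N$. For $\psi\in N\cap V$, define
$$\Psi(\psi)=x_\psi+\chi(\psi)\lceil p\rceil^\perp,$$
where $x_\psi$ is the unique element of $V_{\lceil p\rceil}$ with $A_px_\psi=p\psi$. The map $\Psi$ is positive and unital, so it extends to $N$.

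The element $q=\Psi(y^{-1})\in\Omega$ satisfies $A_pq=py^{-1}\le1$. So $p\le q^{-1}$ by (16). Inequality (17) with $b=q^{-1}$ gives $\Psi(y)\ge q^{-1}\ge p$. Applying $A_p$, we find $p^2+\varepsilon p\ge A_pp$. Now let $\varepsilon\to0$.

**V. Conclusion.** For $y\in\Omega$, evaluate (14) at $1$ and use IV:
$$A_yA_p^2y=(A_yp)^2=U_{\sqrt y}U_py.$$
Hence $A_p^2=U_p$ for every predicate $p$. Each $p$ has the form $q\&q=q^2$, so $A_p=A_q^2=U_{\sqrt p}$. Thus $C$ is Jordan.

Moreover $V$ is closed under square roots of positive elements, so it contains $a^\pm$ for each $a\in V$. Since $A_{a^+}a^-=0$, we have $a^-\in V_{\lceil a^+\rceil^\perp}$. So $C$ is spectral. □

### Proofs of the main results

**9 I. Proof of 1 IV.** In a Jordan effectus $p\&p=p^2$, so square roots are unique when they exist. Equation (F) becomes the Jordan identity $(U_{\sqrt p}\,q)^2=U_{\sqrt p}U_qp$. So part 1 follows from 7 II and 1 II.

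Sufficiency in part 2 follows from part 1 and 1 II, and necessity from 8 I and (D1).

For part 3, a †-effectus has enough sharp predicates by 8 I and 7 II. Conversely, a complete effectus with enough sharp predicates is spectral by 7 III. It is therefore Jordan, and has square roots because $V=J$. □

**II. Proof of 1 V.** In both cases the effectus is Archimedean and complete. It remains to find enough sharp predicates, so let $p$ have norm $1$.

In the first case, $p^\perp$ generates a proper order ideal, which is isomorphic to $V_{\lceil p^\perp\rceil}$. Comparing dimensions gives $\lceil p^\perp\rceil\ne1$, that is, $\lfloor p\rfloor\ne0$.

In the second case we use the Bishop–Phelps theorem [BP]: the functionals attaining their maximum on a non-empty closed bounded convex subset of a real Banach space are norm dense. Apply it to the set of states in $V^*$. Every element of $V^{**}$ restricts to a bounded affine function on the states, and so gives an element of $V$.

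After a small shift and rescaling, we obtain predicates $p'$ arbitrarily near $p$ with $p'\circ\omega=1$ for some state $\omega$. Then $0\ne\operatorname{im}\omega\le p'$, as required.

Finally, in both cases $V$ is a monotone complete JB-algebra with separating normal states, hence a JBW-algebra. □

**III. Proof of 1 VI.** The effectus is Jordan by 8 I. The unit interval of a JB-algebra is a sequential effect algebra under $U_{\sqrt p}\,q$, by [vdW2]. The predicates form a subset of it closed under all the operations.

The bidual of a JB-algebra is a JBW-algebra [HS, 4.4.3]. Send $X$ to the bidual of the completion of $V_X$, and $f$ to the double transpose of $f^*$. This functor is faithful when predicates separate maps. □

## Counterexamples

**10 I. Construction.** Let $W$ be an ordered real vector space with order unit $1$. Suppose we are given linear maps $M_x\colon W\to W$ for $x\ge0$ such that

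1. $M_x1=x$, $M_xM_y=M_{M_xy}$, and $M_\lambda=\lambda\,\mathrm{id}$ for real $\lambda\ge0$;
2. for $x\ne0$, $M_x$ is an order isomorphism onto the order ideal generated by $x$;
3. if $a$ and $b$ are finite sums of maps $M_x$, with $ab=ba=\mathrm{id}$ and $a1=1$, then $a=\mathrm{id}$.

Let $Z$ be the group $(\mathbb Z/2)^{\omega_1}$. A set or function on $I\times Z$, with $I$ finite, is *countably determined* if it depends on only countably many coordinates of $Z$.

An object is a disjoint union $X=X_0\sqcup X_1$ of a finite set $X_0$ and a countably determined set $X_1\subseteq I\times Z$. Let $V_X$ consist of the bounded countably determined functions $X\to W$ that are real on $X_0$.

A map $X\to Y$ is a subunital map $V_Y\to V_X$ that is a finite sum of terms
$$y\ \mapsto\ \bigl(x\mapsto M_{c(x)}\,y(\tau x)\bigr).$$
Here $0\le c\in V_X$, and $\tau$ is defined on the support of $c$. It is either constant with value in $Y_0$, or a translation $(i,z)\mapsto(j,z+z_0)$ from part of $X_1$ into $Y_1$.

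**II. Proposition.** *This is a real &-effectus with $(p\&q)(x)=M_{p(x)}q(x)$. It satisfies (F) if and only if $M_xy=M_yx$ for all $x,y\ge0$.*

*Proof.* The maps compose by 1. Coproducts are disjoint unions, and two maps are summable when their sum is subunital. The unit object is a single point, and the predicates are $[0,1]_{V_X}$. The effectus axioms follow at once.

Let $R_f\subseteq X\times Y$ be the union of the graphs of the maps $\tau$ occurring in $f$. It is closed in the Hausdorff topology generated by the countably determined sets. For countably determined $S$ and $T$, it misses $S\times T$ exactly when $f^*1_T$ vanishes on $S$. These relations compose as the maps do.

The image of $f$ is the indicator function of the range of $R_f$. The inclusion of $\{p=1\}$ is a comprehension for $p$. By 1 and 2, applying $M_p$ pointwise on the support of $p$ is a quotient for $p^\perp$.

If $f$ is invertible, then $R_f$ is the graph of a bijection $\tau$, and 3 gives $f^*y=y\circ\tau$. So the pure maps are the maps $y\mapsto M_p(y\circ\tau)$, where $\tau$ is an isomorphism from the support of $p$ onto a subobject. In particular every $\xi\circ\pi$ is pure.

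A map $g$ is ⋄-self-adjoint exactly when $R_g$ is symmetric. If moreover $g\circ g$ is pure, its partial bijection must be the identity on its domain. So $g\circ g$ acts pointwise by $M_p$ for some $p$. This proves uniqueness of assert maps.

For existence, take $g=\sqrt p$ on $X_0$. On $X_1$, choose a coordinate on which neither $p$ nor $X_1$ depends, and let $\tau$ flip it. Let $c$ equal $p$ where this coordinate is $0$, and the indicator of the support of $p$ where it is $1$. The resulting $g$ is ⋄-self-adjoint, and $g\circ g$ acts pointwise by $M_p$.

Finally, (F) reads $M_xM_y(M_xy)=M_xM_y(M_yx)$ at each point. Now use 2. □

**III. Example: (D1) without (F).** Let $W$ be the ring of real Hahn series $\sum_{b\ge0}w_bt^b$, ordered by the sign of the leading coefficient. Write $v(x)$ for the leading exponent. Let $\phi_a$ be the automorphism with $\phi_a(t^b)=e^{ab}t^b$, and put $M_xy=x\,\phi_{v(x)}(y)$.

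Conditions 1 and 2 are clear. For 3, distinct $\phi_a$ are linearly independent by Dedekind's lemma, and positive coefficients cannot cancel. So all summands have $v(x)=0$ and are multiplications.

The element $x=c\,t^{2a}\exp\sum_{b>0}\ell_bt^b$, with $c>0$, equals $M_qq$ for exactly one positive $q$, namely
$$q=\sqrt c\,e^{-a^2/2}\,t^a\exp\sum_{b>0}\frac{\ell_b}{1+e^{ab}}\,t^b.$$
If $q>1$, then $x=q^2>1$. So predicates have unique square roots. But $M_t(1-t)=t-et^2$ differs from $M_{1-t}\,t=t-t^2$, so (F) fails.

**IV. Example: (F) without (D1).** Let $W$ consist of the rational functions without poles on $[0,1]$, ordered pointwise, and let $M_x$ be multiplication by $x$. The effectus is Archimedean and has a compatible dagger. The predicate $t$ has no square root.

**V. Example: completeness is not enough.** Let $W=L^\infty[0,1]$. For $x\ne0$ with support $S$, put
$$\theta_S(u)=\frac{|S\cap[0,u]|}{|S|},\qquad M_xy=x\cdot(y\circ\theta_S).$$
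Up to null sets, $\theta_S$ maps $S$ bijectively onto $[0,1]$ and scales the measure by a constant. This gives 2. If $y$ has support $T$, then $M_xy$ has support $R=S\cap\theta_S^{-1}(T)$, and $\theta_R=\theta_T\circ\theta_S$. This gives 1.

For 3, the map $a$ is a unital order automorphism, so it preserves projections. A non-zero summand $M_x\le a$ therefore satisfies $M_xe=x\,a(e)$ for each projection $e$. Since $M_x$ is injective, $x$ has full support. So every summand is a multiplication, and $a=\mathrm{id}$.

The resulting effectus is Archimedean and complete. For $x=1_{[0,1/2]}$ and $y=1_{[1/2,1]}$ we have $M_xy=1_{[1/4,1/2]}$ and $M_yx=1_{[1/2,3/4]}$. So it has no compatible dagger.

## Outlook

**11 I.** The strongest statement one could have hoped for, that every &-effectus is a †-effectus, is false by the examples above. It holds in the two settings of 1 V.

We leave three questions open.

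1. Does (F), together with the existence of square roots, force their uniqueness?
2. In the Archimedean real case, does the existence of square roots already imply spectrality?
3. Do the predicates of a †-effectus that is not Archimedean and real form sequential effect algebras?
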